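\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\tb}{tb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Quasipositive Satellites and Commutators of Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which braided satellite operations preserve the quasipositivity of transverse knots. A braid sends every quasipositive knot of slice genus $g$ to a quasipositive link if and only if it is a product of $g$ commutators and a quasipositive braid. If the companion bounds a Legendrian ribbon with stabilized bands, then the same condition decides whether the satellite of that single companion is quasipositive.
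\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Quasipositive links are the boundaries of complex curves, or equivalently of symplectic surfaces, in the four-ball \cite{BO,Rud83}. They are hard to recognize, even when they are assembled from simple pieces. Orevkov \cite{Ore20} proved that a connected sum is quasipositive exactly when both summands are. This paper treats the next basic operation, that of forming a braided satellite. The answer turns out to involve the commutators of the braid group, with one commutator available for each handle of the surface bounded by the companion.

To make this precise, write $B_n$ for the braid group, $\sigma_i$ for its standard generators, and $e(\beta)$ for the exponent sum of $\beta \in B_n$. A braid is \textbf{quasipositive} if it is a product of conjugates of the $\sigma_i$. A transverse link in the standard contact sphere $(S^3,\xi_0)$ is \textbf{quasipositive} if it is transversely isotopic to the closure of such a braid. The \textbf{genus} of a quasipositive knot $K$ will always mean its slice genus, which equals $\frac12(\slk(K)+1)$ \cite{Rud93}.

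\begin{definition}\label{defn:satellite}
Let $K$ be a transverse knot and let $\beta\in B_n$. Use the Seifert framing to identify a neighborhood of $K$ with $S^1\times D^2$. The \textbf{braided satellite} $\beta(K)$ is the closure of $\beta$ in this solid torus, scaled toward the core until it is transverse to $\xi_0$.
\end{definition}

The transverse isotopy class of $\beta(K)$ is independent of the choices, and $\slk(\beta(K)) = n\slk(K)+e(\beta)$. If $K$ and $\beta$ are both quasipositive, then so is $\beta(K)$. The pattern need not be quasipositive for this to happen, however, which raises the following question.

\begin{question}\label{q:main}
For which braids $\beta$ does the operation $K\mapsto\beta(K)$ preserve quasipositivity?
\end{question}

Earlier work has concentrated on cables and on numerical obstructions. Hedden \cite{Hed08,Hed09} studied which cables bound complex curves, using the concordance invariant $\tau$. This invariant was later computed for all cables by Hom \cite{Hom} and studied for braided satellites by Eldridge \cite{Eld}. If $K$ is strongly quasipositive and non-trivial, though, then $\tau(\beta(K))$ depends on $\beta\in B_n$ only through $e(\beta)$, and the $\tau$-bound on the self-linking number is always sharp (see Proposition~\ref{prop:tau}).

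Our two main results give a condition that is both necessary and sufficient. Both refer to the set
\[
\Q_g=\bigl\{[a_1,b_1]\cdots[a_g,b_g]\,\gamma \;:\; a_i,b_i,\gamma\in B_n,\ \gamma\text{ quasipositive}\bigr\},
\]
which is invariant under conjugation. The first answers Question~\ref{q:main} one genus at a time.

\begin{theorem}\label{thm:operators}
Let $\beta\in B_n$ and $g\geq 1$. The satellite $\beta(K)$ is quasipositive for every quasipositive transverse knot $K$ of genus $g$ if and only if $\beta\in\Q_g$.
\end{theorem}

The second main theorem shows that one companion is enough to test the condition. Its statement requires some terminology. A compact oriented surface $P\subset S^3$ is a \textbf{ribbon} if some contact form $\alpha$ for $\xi_0$ satisfies $d\alpha|_P>0$ and $\alpha|_{\partial P}>0$. Suppose that $P$ is connected, of genus $g$, and has connected boundary. A \textbf{system of belts} for $P$ consists of the boundaries $\eta_1,\dots,\eta_{2g}$ of disjoint disks $\delta_1,\dots,\delta_{2g}$, where $\delta_j$ meets $P$ transversely in a single arc $a_j$ in the interior of $\delta_j$, and the arcs $a_j$ cut $P$ into a disk. Finally, for $c>0$ we set
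\[
N_c=\{(z,w)\in S^3\subset\bbC^2 : |w|^2\leq c|z|^2\}.
\]

\begin{definition}\label{defn:twisted}
Let $\eta$ be a transverse unknot with $\slk(\eta)=-1$. A neighborhood of $\eta$ is \textbf{thick} if, for some $c>1$, a coorientation-preserving contactomorphism carries it to $N_c$, taking $\eta$ to $\{w=0\}$ and matching the Seifert framings. A ribbon $P$ is \textbf{twisted} if it has a system of belts with thick neighborhoods that are disjoint from each other and from $P$.
\end{definition}

Twisted ribbons are plentiful. The ribbon of a Legendrian graph, if it has connected boundary, becomes twisted after the edges outside a maximal tree are stabilized once each (Lemma~\ref{lem:twisted}). The simplest example is bounded by the knot $7_4$.

\begin{theorem}\label{thm:twisted}
Let $K$ be the boundary of a twisted ribbon of genus $g\geq 1$, and let $\beta\in B_n$. Then $\beta(K)$ is quasipositive if and only if $\beta\in\Q_g$.
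\end{theorem}

When $e(\beta)=0$, the theorem says that $\beta(K)$ is quasipositive exactly when the commutator length of $\beta$ is at most $g$. Corollaries~\ref{cor:cables} and~\ref{cor:cl} record further consequences.

\begin{remark}
Both theorems concern transverse links. When $\beta\notin\Q_g$, we do not exclude that some other transverse representative of the smooth type of $\beta(K)$ is quasipositive. For knots, such a representative would contradict the conjecture that a transverse knot is quasipositive whenever its slice--Bennequin bound is sharp. We do not settle that conjecture; see Section~\ref{sec:consequences}.
\end{remark}

\begin{remark}
Several ideas in the proofs have precedents. Christian and Menke \cite{CM} showed that stabilizations of both signs force symplectic fillings of contact $3$-manifolds to split. Proposition~\ref{prop:untwist} is an analogue for surfaces that needs only one stabilization and has a different proof. Commutators arise from fillings that fiber over a surface of positive genus in the work of Baykur and Van Horn-Morris \cite{BVHM} and of Lisi, Van Horn-Morris, and Wendl \cite{LVW}. Reading a braid factorization from a family of holomorphic spheres is the method of Boileau and Orevkov \cite{BO}.
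\end{remark}

Section~\ref{sec:background} fixes conventions, constructs twisted ribbons, and proves two lemmas about fillings. Section~\ref{sec:construct} shows that the condition $\beta\in\Q_g$ is sufficient (Proposition~\ref{prop:construct}). Section~\ref{sec:obstruct} shows that it is necessary (Proposition~\ref{prop:obstruct}) and deduces the two theorems. Section~\ref{sec:consequences} discusses cables, commutator length, and smooth knot types.

\section{Background and Preliminaries}
\label{sec:background}

This section introduces the three objects that we work with: symplectic surfaces, ribbons, and fillings. We take for granted the basic theory of contact $3$-manifolds (see \cite{Gei}) and of closed holomorphic curves in dimension four (see \cite{Wen}).

\subsection{Symplectic surfaces}

On $\bbC^2$, write $z=\sqrt{2x}\,e^{i\theta}$ and $w=\sqrt{2y}\,e^{i\varphi}$, and let $\lambda_0=x\,d\theta+y\,d\varphi$. We take $B^4=\{x+y\leq1\}$ with the form $d\lambda_0$, so that $S^3=\partial B^4$, $\xi_0=\ker\lambda_0$, and $N_c=\{y\leq cx\}$.

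Recall that a compact symplectic manifold $(W,\omega)$ is a \textbf{weak filling} of $(Y,\xi)$ if $\partial W=Y$ as oriented manifolds and $\omega|_\xi>0$. A transverse link $T\subset Y$ \textbf{bounds} a symplectic surface $F\subset W$ if $F$ is compact, properly embedded, transverse to $Y$, has no closed components, and has oriented boundary $T$. Transverse links are always oriented positively with respect to $\xi$.

\begin{theorem}[Rudolph \cite{Rud83}, Boileau--Orevkov \cite{BO}]\label{thm:RBO}
A transverse link in $(S^3,\xi_0)$ is quasipositive if and only if it bounds a symplectic surface in $B^4$.
\end{theorem}

Any such surface $F$ satisfies $\chi(F)=-\slk(\partial F)$. In particular, a quasipositive knot of genus $g$ bounds a connected symplectic surface of genus $g$, and a transverse unknot with $\slk=-1$ bounds a symplectic disk.

\subsection{Ribbons}

Pushing the interior of a ribbon slightly into $B^4$ yields a symplectic surface. Hence a knot that bounds a ribbon of genus $g$ is quasipositive of genus $g$.

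Every Legendrian graph $G$ is the spine of a ribbon that is tangent to $\xi_0$ along $G$, and this ribbon may be taken as thin as we like. Up to smooth isotopy, these ribbons are exactly the quasipositive Seifert surfaces \cite{BI}.

\begin{lemma}\label{lem:twisted}
Suppose that the ribbon of a connected Legendrian graph $G$ has genus $g$ and connected boundary. Choose a maximal tree in $G$, and lower by one the framing of each of the $2g$ bands outside the tree. The resulting surface is smoothly isotopic to a twisted ribbon.
\end{lemma}

\begin{proof}
Let $U$ be the curve $(\theta,\varphi)=(-2t,t)$ on the torus $\{y=2x\}\subset S^3$. It is a Legendrian unknot with $\tb(U)=-2$, and it is disjoint from $N_{3/2}$. It forms a Hopf link with $\eta=\{w=0\}$, so $\eta$ bounds a disk $\delta$ that meets $U$ once.

For each edge of $G$ outside the tree, take a copy of this model. Form the Legendrian connected sum \cite{EH} of the edge with $U$, using a small ball centered on $U$ that misses $\delta\cup N_{3/2}$. The ambient contact manifold is again $(S^3,\xi_0)$. The smooth type of the graph is unchanged, while the contact framing of the edge changes by $\tb(U)+1=-1$; this operation is a stabilization of the edge. A thin ribbon of the new graph misses the copies of $N_{3/2}$ and meets each copy of $\delta$ in the cocore of a band. Thus the copies of $\eta$ form a system of belts with thick neighborhoods.
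\end{proof}

\begin{example}\label{ex:all-genera}
Applying the lemma to the fiber surface of the torus knot $T(2,2g+1)$ gives a twisted ribbon of genus $g$ for every $g\geq1$. For $g=1$, we obtain a plumbing of two unknotted annuli with framing $-2$, whose boundary is $7_4$.
\end{example}

\subsection{Modifying fillings}

The first lemma is the usual passage from a weak filling to a strong one (compare \cite{Eli04}), carried out in the presence of surfaces.

\begin{lemma}\label{lem:collar}
Let $(W,\omega)$ be a weak filling of $(Y,\xi)$ with $\omega|_Y$ exact, and let $\alpha$ be any contact form for $\xi$. Suppose that disjoint transverse links $T_1,\dots,T_k$ bound symplectic surfaces $F_1,\dots,F_k$, which may meet in the interior of $W$. Then there is a symplectic form $\omega'$ on $W$ for which the $F_i$ are symplectic, together with a collar $(1-\epsilon,1]\times Y$ on which $\omega'=d(s\alpha)$ and $F_i=(1-\epsilon,1]\times T_i$.
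\end{lemma}

\begin{proof}
Choose a collar $[-1,0]\times Y$, with coordinate $t$, on which $F_i=[-1,0]\times T_i$ and $dt\wedge\alpha\wedge\omega>0$. Write $\omega=d\mu$ there. Fix $C>0$ so large that $C\,dt\wedge\alpha\wedge\omega+d\alpha\wedge\omega>0$.

Let $\chi(t)$ equal $1$ for $t\leq-\frac12$ and $0$ near $t=0$. Let $f(t)\geq0$ vanish near $t=-1$, be positive for $t\geq-\frac12$, and satisfy $f'\geq Cf$. For $A>0$, replace $\omega$ on the collar by $\omega_A=d(\chi\mu+Af\alpha)$. Where $t\leq-\frac12$, we have
\[
\omega_A^2=\omega^2+2A\,(f'\,dt\wedge\alpha\wedge\omega+f\,d\alpha\wedge\omega)+2A^2ff'\,dt\wedge\alpha\wedge d\alpha>0.
\]
Where $t\geq-\frac12$, the term of order $A^2$ makes $\omega_A^2$ positive once $A$ is large. The restriction of $\omega_A$ to $F_i$ is $d(\chi\mu)+Af'\,dt\wedge\alpha$, which is also positive for large $A$. Now set $\omega'=\omega_A/(Af(0))$ and $s=f(t)/f(0)$.
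\end{proof}

The second lemma removes disks from a filling. Similar statements appear in \cite{CET}.

\begin{lemma}\label{lem:remove}
Let $(W,\omega)$ be a weak filling of $(Y,\xi)$ with $\omega|_Y$ exact. Let $F,D_1,\dots,D_m$ be disjoint symplectic surfaces bounded by transverse links, where the $D_j$ are disks. Then the complement $W_0$ of thin tubular neighborhoods of the $D_j$ has a symplectic form for which $F$ is symplectic and which weakly fills a contact structure on $\partial W_0$. This contact structure agrees with $\xi$ outside small neighborhoods of the curves $\partial D_j$.
\end{lemma}

\begin{proof}
The construction is local near each disk, so we consider a single disk $D$. Identify a neighborhood of $\partial D$ contactomorphically with a neighborhood of $\{w=0\}$ in $S^3$, using the framing that extends over $D$. Apply Lemma~\ref{lem:collar} with a contact form $\alpha$ that equals $\lambda_0$ near $\partial D$. A neighborhood of $\partial D$ in $W$ is then identified symplectically with an open set in $B^4$, and $s=x+y$ there.

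Extend this identification to a diffeomorphism from a neighborhood of $D$ to a neighborhood of the disk $\{w=0\}\subset B^4$, sending the symplectic normal planes of $D$ to the $w$-planes. The complex structure of $\bbC^2$ is then tamed along $D$, and hence near $D$. Extend it to a tame almost complex structure $J$ that, near $Y$, preserves $\xi$ and sends $2s\partial_s$ to the Reeb field of $\alpha$. Since $-ds\circ J=2s\alpha$ near $Y$, the function $s$, extended by $x+y$, is strictly plurisubharmonic near $Y\cup D$.

Let $\psi(w)\geq0$ be a radial function, supported in a small disk, that equals $-\log|w|$ near $w=0$ and is smooth elsewhere. For small $\epsilon>0$, the function $s+\epsilon\psi$ is still strictly plurisubharmonic off $D$. Define $W_0$ by deleting $D$ and the points near $D$ at which $s+\epsilon\psi>1$.

The level set $\{s+\epsilon\psi=1\}$ is regular. This is clear where $z\neq0$. Where $z=0$, the number $|w|$ is exponentially small in $1/\epsilon$, so the radial derivative $|w|-\epsilon/|w|$ is non-zero. Near $D$, the set $W_0$ is $\{x\leq1-y-\epsilon\psi\}$, which is the complement of a tubular neighborhood. Since $\partial W_0$ is strictly pseudoconvex, its complex tangencies form a positive contact structure on which the symplectic form is positive. They equal $\xi$ outside the support of $\psi$.
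\end{proof}

\section{Satellites of symplectic surfaces}
\label{sec:construct}

In this section we build surfaces bounded by satellites. They are braided surfaces in the sense of Rudolph, with the base disk replaced by a surface of genus $g$.

\begin{proposition}\label{prop:construct}
If $K$ is a quasipositive knot of genus $g$ and $\beta\in\Q_g$, then $\beta(K)$ is quasipositive.
\end{proposition}

\begin{proof}
Let $F\subset B^4$ be a symplectic surface of genus $g$ bounded by $K$. Identify a tubular neighborhood of $F$ with $F\times D^2$ so that $\partial F\times D^2$ lies in $S^3$. The product framing on $K$ is the Seifert framing, since parallel copies of $F$ are disjoint.

Write $\beta=[a_1,b_1]\cdots[a_g,b_g]\,\gamma_1\cdots\gamma_k$, with each $\gamma_i$ conjugate to $\sigma_1$, and choose interior points $p_1,\dots,p_k\in F$. We may arrange that the fibers $\{p_i\}\times D^2$ are symplectically orthogonal to $F$. If $u$ is an oriented complex coordinate centered at $p_i$, then the complex structure defined by $(u,w)$ is tamed near $(p_i,0)$.

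The factorization of $\beta$ defines a homomorphism $\pi_1(F\setminus\{p_1,\dots,p_k\})\to B_n$. It sends the boundary loop to $\beta$ and a loop around $p_i$ to $\gamma_i$. Realize it by a smooth map to the space of $n$-point subsets of the open disk. Since $\gamma_i$ is conjugate to $\sigma_1$, we may assume that near $p_i$ this map is given by the two roots of $w^2=u$ together with $n-2$ constants. The closure of its graph is then a smooth embedded surface $S\subset F\times D^2$, whose boundary is the closure of $\beta$.

Let $S_\epsilon$ be the image of $S$ under $w\mapsto\epsilon w$. Over small fixed neighborhoods of the $p_i$, the surface $S_\epsilon$ is a complex curve, and hence is symplectic for small $\epsilon$. Over the rest of $F$, its sheets converge to $F$ in the $C^1$ topology as $\epsilon\to0$. For small $\epsilon$, therefore, $S_\epsilon$ is a symplectic surface bounded by $\beta(K)$, and Theorem~\ref{thm:RBO} applies.
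\end{proof}

\begin{example}
The braid $\gamma=\sigma_1\sigma_2^{-1}\in B_3$ is conjugated to its inverse by the half twist $\Delta$, so $\gamma^2=[\gamma,\Delta]$. The closure of $\gamma^2$ is the figure-eight knot, which is not quasipositive. Nevertheless, this pattern sends every quasipositive knot of positive genus to a quasipositive knot.
\end{example}

\section{Surfaces bounded by satellites of twisted ribbons}
\label{sec:obstruct}

We now prove the converse for the boundaries of twisted ribbons.

\begin{proposition}\label{prop:obstruct}
Let $P$ be a twisted ribbon of genus $g\geq1$, and let $K=\partial P$. If $\beta(K)$ is quasipositive, then $\beta\in\Q_g$.
\end{proposition}

A symplectic surface bounded by $\beta(K)$ need not lie anywhere near $P$, so we must produce a projection to $P$ that is adapted to it. We do so in four steps, one for each subsection:
\begin{enumerate}
\item attach a symplectic $2$-handle with framing $-1$ along each belt;
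\item use the resulting exceptional spheres to move the surface into a filling of the $0$-surgery on the belts;
\item identify this $0$-surgery with the boundary of $P\times D^2$; and
\item close up the filling to a ruled surface and read off the braid monodromy.
\end{enumerate}
The first two steps do not involve the ribbon, and they prove the following statement.

\begin{proposition}\label{prop:untwist}
Let $T\subset S^3$ be a quasipositive transverse link. Let $\eta_1,\dots,\eta_m$ be transverse unknots with $\slk=-1$ that have thick neighborhoods $N^1,\dots,N^m$, disjoint from each other and from $T$. Suppose that $\lk(\eta_i,\eta_j)=0$ for $i\neq j$ and that $\lk(T,\eta_j)=0$ for all $j$.

Then the manifold $Y_0$ obtained by $0$-surgery on all of the $\eta_j$ has a contact structure that agrees with $\xi_0$ outside the $N^j$, and this contact structure has a connected weak filling $(W_0,\omega)$ such that
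\begin{enumerate}
\item $\omega$ is exact and $\chi(W_0)=1-m$, and
\item $T$ bounds a symplectic surface in $W_0$.
\end{enumerate}
\end{proposition}

\subsection{Attaching handles along the belts}

The handles are of the type introduced by Gay \cite{Gay}. We construct them as symplectic cuts \cite{Ler95}.

Let $F\subset B^4$ be a symplectic surface bounded by $T$, and let $\Delta_j\subset B^4$ be a symplectic disk bounded by $\eta_j$. These surfaces may intersect. Choose a contact form $\alpha$ for $\xi_0$ that corresponds to $\lambda_0$ on each $N^j\cong N_c$ and has the components of $T$ as Reeb orbits. After shrinking the $N^j$, we may use the same $c>1$ for all $j$.

Apply Lemma~\ref{lem:collar}, and then attach the end $([1,\infty)\times S^3,d(s\alpha))$, extending $F$ and the $\Delta_j$ by cylinders. The part of the end that lies over $N^j$ is symplectomorphic to
\[
\{y\leq cx,\ x+y\geq1\}\subset\bbC^2,
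\]
with $s=x+y$. This region is disjoint from $F$ and from $\Delta_i$ for $i\neq j$, and it meets $\Delta_j$ in $\{w=0\}$.

Fix $R>1$. Because $c>1$, the set $\{x-y\geq R\}$ lies in the interior of this region. This is the only place where we use thickness. The function $x-y$ generates the circle action $(z,w)\mapsto(e^{it}z,e^{-it}w)$, which is free on the region. For each $j$, delete $\{x-y>R\}$ and collapse the orbits in $\{x-y=R\}$. Let $X$ be the part of the resulting symplectic manifold on which $s\leq L$, where $L>R$ will be large, and let $D_j\subset X$ be the $j^{\text{th}}$ collapsed locus. Each $D_j$ is a symplectic disk.

The collapsed orbits are longitudes of $\eta_j$ with linking number $-1$. Hence $X$ is obtained from $B^4$ by attaching $(-1)$-framed $2$-handles along the $\eta_j$, with cocores $D_j$. The disk $\Delta_j$ closes up to an embedded symplectic sphere $S_j$. Intersection numbers in $B^4$ are linking numbers, so
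\begin{equation}\label{eq:intersections}
S_i\cdot S_j=-\delta_{ij},\qquad S_i\cdot D_j=\delta_{ij},\qquad S_j\cdot F=0.
\end{equation}

\begin{lemma}\label{lem:X-convex}
For large $L$, the manifold $X$ weakly fills a contact structure $\xi_X$ that agrees with $\xi_0$ outside the $N^j$. The curves $\partial F$ and $\partial D_j$ are positively transverse to $\xi_X$, and along them the surfaces are symplectically orthogonal to $\xi_X$.
\end{lemma}

\begin{proof}
Choose a function $\kappa\colon[0,c]\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ near $c$. Over each $N^j$, replace the primitive $s\alpha=\lambda_0$ by
\[
\lambda'=\lambda_0-R\,\kappa(y/x)\,d\theta.
\]
This form is smooth, since $z\neq0$ on $N_c$. On the level $s=L$, the form $\lambda'/L$ converges to $\alpha$ in $C^1$ as $L\to\infty$. For large $L$, its kernel is therefore a positive contact structure on which the symplectic form is positive.

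Near $\{x-y=R\}$, we have $\lambda'=(x-R)\,d\theta+y\,d\varphi$. This is an invariant primitive of the symplectic form, and its value on the generator $\partial_\theta-\partial_\varphi$ is $x-y-R$. It therefore descends to a primitive near $D_j$ that restricts to a contact form on $\partial X$; this is the contact cut of \cite{Ler01}. On $\partial D_j$, we have $\lambda'(\partial_\theta+\partial_\varphi)=2y>0$, so $\partial D_j$ is positively transverse.

The residual circle action fixes $D_j$, rotates its symplectic normal planes, and preserves $\xi_X$. Hence $\xi_X$ is the symplectic normal plane along $\partial D_j$. The statement about $F$ holds because $T$ consists of Reeb orbits of $\alpha$.
\end{proof}

\subsection{Moving the exceptional spheres}

The next lemma replaces the algebraic intersection numbers in \eqref{eq:intersections} by geometric ones.

\begin{lemma}\label{lem:spheres}
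There are disjoint embedded symplectic spheres $E_1,\dots,E_m\subset X\setminus F$, with $E_j$ homologous to $S_j$, such that $E_j$ meets $D_j$ once, transversely and positively, and misses the other disks $D_i$.
\end{lemma}

\begin{proof}
Consider compatible almost complex structures on $X$ that preserve $\xi_X$. They form a contractible space, and each makes $\partial X$ strictly pseudoconvex. By the maximum principle, for any compact family of them there is a collar of $\partial X$ that no non-constant closed holomorphic curve enters.

The surfaces $F,D_1,\dots,D_m$ are disjoint, so Lemma~\ref{lem:X-convex} lets us choose such a structure $J_1$ that makes all of them holomorphic. We take $J_1$ generic away from these surfaces. They have no closed components, so every simple closed $J_1$-curve is regular.

Fix $j$. Choose $J_0$ so that $S_j$ is holomorphic and $J_0$ is generic away from $S_j$, and join $J_0$ to $J_1$ by a generic path $J_t$. A simple sphere in a class $A$ has index $2c_1(A)-2$. This number is even and is at least $-1$ along the path, so every non-constant $J_t$-sphere has $c_1\geq1$.

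Consider the set of $t$ for which $[S_j]$ is represented by an embedded $J_t$-sphere. It is open by automatic transversality. Since $c_1(S_j)=1$, a Gromov limit of such spheres has only one non-constant component, which is simple, and it is embedded by the adjunction formula. Hence the set is also closed, and it contains $t=1$. Let $E_j$ be the resulting $J_1$-sphere. The lemma follows from \eqref{eq:intersections} and positivity of intersections.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:untwist}]
After a symplectic isotopy of $D_j$ supported near $D_j\cap E_j$, we may assume that $D_j$ meets a standard neighborhood of $E_j$ in a normal fiber \cite[Lemma 2.3]{Gom}. Blow down the spheres $E_j$ inside these neighborhoods. The result is a weak filling $X'$ of $(\partial X,\xi_X)$. It contains $F$, and the $D_j$ become disjoint symplectic disks $D_j'$ that miss $F$. Since $X$ has only one $0$-handle and $m$ $2$-handles, $X'$ is a homology ball.

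Apply Lemma~\ref{lem:remove} to the disks $D_j'$ to obtain $W_0$. Its symplectic form is the restriction of a form on $X'$, and so is exact. Moreover, $W_0$ is connected and $\chi(W_0)=1-m$.

It remains to identify $\partial W_0$. This manifold is a Dehn filling of $S^3\setminus\bigcup N^j$. The $j^{\text{th}}$ filling slope bounds a parallel copy of $D_j'$, so it has linking number zero with $\partial D_j'$ in the homology sphere $\partial X'$. Only one slope on $\partial N^j$ has this property. The Seifert longitude of $\eta_j$ has it, being null-homologous in $S^3\setminus\bigcup N^j$. Thus $\partial W_0=Y_0$.
\end{proof}

\subsection{Recognizing the surgered manifold}

We return to the setting of Proposition~\ref{prop:obstruct}. Let $\eta_1,\dots,\eta_{2g}$ be the belts of $P$, and place $T=\beta(K)$ so close to $K$ that it misses their thick neighborhoods. The belts bound disjoint disks and miss the Seifert surface $P$, so all of the relevant linking numbers vanish. Proposition~\ref{prop:untwist} gives a contact manifold $(Y_0,\xi)$ and a filling $W_0$ with $\chi(W_0)=1-2g$, in which $T$ bounds a symplectic surface $F$.

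We compare $Y_0$ with a model. Let $\lambda_P$ be the restriction to $P$ of a contact form as in the definition of a ribbon. Let $\hat P=P\cup([1,\infty)\times\partial P)$ be the completion, with $\lambda_P=r\,d\vartheta$ on the end, and write $P_a=P\cup\{r\leq a\}$. By flowing a slight enlargement of $P$ along the Reeb field, we obtain a neighborhood
\[
V=P_{1+\epsilon}\times[-\epsilon,\epsilon]
\]
of $P$ on which the contact form is $\lambda_P+dt$. We may assume that $V$ contains $T$ and misses the thick neighborhoods, so that $V\subset Y_0$. After rounding corners, $\partial V$ is convex with dividing set $\partial P_{1+\epsilon}\times\{0\}$.

Choose a function $h\geq0$ on $\hat P$ that vanishes on $P_{1+2\epsilon}$ and is a function of $r$ with $h'>0$ elsewhere, with $h(r_0)=1$ for some $r_0$. The set
\[
M=\{(u,w)\in\hat P\times\bbC : h(u)+y\leq1\}
\]
is a Liouville domain for the form $\lambda_P+y\,d\varphi$. Over $P_{1+\epsilon}$, the contact form on $\partial M$ is $\lambda_P+d\varphi$, so $V$ also embeds in $\partial M$. Let $B=\partial M\cap\{w=0\}$, and frame $B$ by the coordinate $w$.

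\begin{lemma}\label{lem:model}
There is a contactomorphism $(Y_0,\xi)\to\partial M$ that takes $T$ to the closure of $\beta$ in a thin framed neighborhood of $B$.
\end{lemma}

\begin{proof}
Each disk $\delta_j$ closes up to a sphere in $Y_0$, and we may assume that this sphere meets $V$ in the product disk over the arc $a_j$. Cutting $Y_0$ along these spheres gives $S^3$ with $4g$ open balls removed. It cuts $V$ into a ball that meets each removed ball in one disk. The union of all of these balls is again a ball, and so is its complement in $S^3$.

It follows that $Y_0\setminus\operatorname{int}V$ is a handlebody in which the boundaries of the $2g$ product disks bound a complete system of meridian disks. The same is true of $\partial M\setminus\operatorname{int}V$, so the identity of $V$ extends to a diffeomorphism $Y_0\to\partial M$.

Both contact structures are tight, because both are weakly fillable \cite{Eli90}. Each meridian curve meets the dividing set of $\partial V$ twice. A handlebody with convex boundary and such a system of disks has a unique tight contact structure up to isotopy relative to the boundary \cite{Tor}. We may therefore take the diffeomorphism to be a contactomorphism that is the identity on $V$.

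Finally, consider the annulus in $\partial M$ on which $r\geq1$ and $w$ is real and non-negative. It runs from $K$ to $B$, and it is foliated by the transverse circles $\{r=\text{const}\}$. These circles give a transverse isotopy that carries the framing of $K$ by $P$ to the chosen framing of $B$. Extending it to a contact isotopy completes the proof.
\end{proof}

\subsection{Reading off the braid monodromy}

We need two results of McDuff \cite{McD}; see also \cite{Wen}.

\begin{theorem}[McDuff]\label{thm:mcduff}
Let $Z$ be a closed connected symplectic $4$-manifold that contains an embedded symplectic sphere $C$ with $C\cdot C=0$.
\begin{enumerate}
\item The manifold $Z$ is an $S^2$-bundle over a closed oriented surface, with fiber $C$, blown up at finitely many points.
\item If there are no blow-ups and the base has positive genus, then for every tame $J$ the $J$-spheres in the class $[C]$ are the fibers of a smooth $S^2$-bundle structure on $Z$.
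\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:obstruct}]
Identify $Y_0$ with $\partial M$ by Lemma~\ref{lem:model}. After applying Lemma~\ref{lem:collar} to $(W_0,F)$ and the contact form of $\partial M$, we may remove $M$ from $\hat P\times\bbC$ and glue in $W_0$.

Extend $F$ by flowing $T$ along the Liouville field, whose flow on the end is $(r,\vartheta,w)\mapsto(e^tr,\vartheta,e^{t/2}w)$, until it reaches $r=r_0+3$. The result is a symplectic surface $F^+$. The coordinate $\vartheta$ increases strictly along $T$, so over $\{r\geq r_0\}$ the surface $F^+$ is an orientation-preserving $n$-fold covering. Over each circle $\{r=\text{const}\}$ in this range, it is the closure of $\beta$.

Cap off $P_{r_0+3}$ with a disk to obtain a closed symplectic surface $\Sigma$ of genus $g$. Similarly, cap off a very large disk in $\bbC$ to obtain a symplectic sphere. Set
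\[
Z=W_0\cup\bigl((\Sigma\times S^2)\setminus M\bigr).
\]
This closed symplectic manifold contains $F^+$, the symplectic surface $\Sigma_\infty=\Sigma\times\{\infty\}$, and the symplectic spheres $\{u\}\times S^2$ for $u\notin P_{r_0}$. The surfaces $F^+$ and $\Sigma_\infty$ are disjoint.

By Theorem~\ref{thm:mcduff}(1), $Z$ is a $k$-fold blow-up of an $S^2$-bundle over a surface of some genus $g'$. Since $\chi(W_0)=\chi(M)$, we have
\[
4-4g=\chi(Z)=4-4g'+k,
\]
and so $g'\geq g$. On the other hand, $\Sigma_\infty$ maps to the base with degree one, so $g'\leq g$. Thus $g'=g$ and $k=0$.

We next choose an almost complex structure. Let $\Sigma'=\Sigma\setminus\operatorname{int}P_{r_0+1}$. On $\Sigma'\times S^2$, take a horizontal distribution that is tangent to $F^+$ and to $\Sigma_\infty$. Define $J$ there using the complex structure of $S^2$ on the fibers and the lift of a complex structure of $\Sigma$ on the horizontal planes. Add to the symplectic form a large multiple of the pullback of a non-negative $2$-form on $\Sigma$ that vanishes near $P_{r_0}$ and is positive on $\Sigma'$. The new form tames $J$, and $F^+$ and $\Sigma_\infty$ are still symplectic. Extend $J$ to a tame structure on $Z$ for which both surfaces are holomorphic.

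By Theorem~\ref{thm:mcduff}(2), $Z$ is fibered by $J$-spheres. Each fiber meets $\Sigma_\infty$ once and transversely, which gives a bundle projection $\pi\colon Z\to\Sigma$ with section $\Sigma_\infty$. Over $\Sigma'$, the map $\pi$ is the original projection.

The vertical tangent bundle of $\pi$ along $\Sigma_\infty$ is the normal bundle of $\Sigma_\infty$, and the product structure trivializes this bundle over all of $\Sigma$. By Smale's theorem, the group of orientation-preserving diffeomorphisms of $(S^2,\infty)$ is homotopy equivalent to $GL_2^+(\bbR)$ via the derivative at $\infty$. Hence the product trivialization near $\partial P_{r_0+2}$ extends to a trivialization
\[
\pi^{-1}(P_{r_0+2})\setminus\Sigma_\infty\;\cong\;P_{r_0+2}\times\bbC.
\]

No component of $F^+$ is contained in a fiber. By positivity of intersections, $\pi|_{F^+}$ is therefore an orientation-preserving branched covering of degree $n$ over $P_{r_0+2}$. Near a point where $F^+$ is tangent to a fiber, it is a graph over the fiber direction. The similarity principle shows that, in suitable oriented local coordinates, this graph has the form $u=w^\ell+O(|w|^{\ell+1})$ with $\ell\geq2$. The local braid monodromy is then the positive braid $\sigma_1\cdots\sigma_{\ell-1}$, as in \cite{BO}. In particular, there are finitely many critical values, and the monodromy around each of them is quasipositive.

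In the complement of the critical values, the boundary of $P_{r_0+2}$ is a product of $g$ commutators and of one positive loop around each critical value. Its monodromy is conjugate to $\beta$. Therefore $\beta\in\Q_g$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:operators} and~\ref{thm:twisted}]
The boundary of a twisted ribbon of genus $g$ is a quasipositive knot of genus $g$, so Propositions~\ref{prop:construct} and~\ref{prop:obstruct} together give Theorem~\ref{thm:twisted}. By Example~\ref{ex:all-genera}, such a knot exists for each $g\geq1$, so the same propositions give Theorem~\ref{thm:operators}.
\end{proof}

\section{Cables, commutator length, and smooth knot types}
\label{sec:consequences}

We close by making the criterion explicit in two cases and comparing it with smooth invariants. For $p\geq2$, the transverse $(p,q)$-cable of $K$ is its satellite with pattern $(\sigma_1\cdots\sigma_{p-1})^q$.

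\begin{corollary}\label{cor:cables}
If $K$ bounds a twisted ribbon of positive genus, then its transverse $(p,q)$-cable is quasipositive if and only if $q\geq0$.
\end{corollary}

\begin{proof}
Positive braids lie in $\Q_g$, and every braid in $\Q_g$ has non-negative exponent sum.
\end{proof}

For general patterns, the exponent sum is far from sufficient.

\begin{corollary}\label{cor:cl}
Let $K$ bound a twisted ribbon of genus $g\geq1$, and suppose that $e(\beta)=0$. Then $\beta(K)$ is quasipositive if and only if the commutator length of $\beta$ in $B_n$ is at most $g$.
\end{corollary}

\begin{proof}
A quasipositive braid with exponent sum zero is trivial.
\end{proof}

\begin{example}
For $k\geq1$, the $3$-braid $\beta_k=\Delta^{2k}\sigma_1^{-6k-1}\sigma_2$ closes to a knot and has exponent sum zero. Its fractional Dehn twist coefficient is $k$. This coefficient is a homogeneous quasimorphism with defect at most one \cite{Mal}, so its value on a product of $g$ commutators is at most $2g-1$. If $K$ bounds a twisted ribbon of genus $g$, it follows that $\beta_k(K)$ is not quasipositive when $2g\leq k$. It is quasipositive once $g$ reaches the commutator length of $\beta_k$.
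\end{example}

The bound $\slk\leq2\tau-1$ of \cite{Pla} detects none of these distinctions. The following consequence of Hom's cabling formula is included for comparison; see \cite{Eld} for more on $\tau$ of braided satellites.

\begin{proposition}\label{prop:tau}
If $K$ bounds a ribbon of genus $g\geq1$ and $\beta(K)$ is a knot, then $\slk(\beta(K))=2\tau(\beta(K))-1$.
\end{proposition}

\begin{proof}
The invariant $\tau(K)$ equals the Seifert genus $g>0$, so $\varepsilon(K)=1$ in the notation of \cite{Hom}. For $q$ coprime to $n$, Hom's formula then gives
\[
2\tau(K_{n,q})-1=n(2g-1)+(n-1)q.
\]
For large $q$, we can pass from the $(n,-q)$ torus braid to $\beta$, and from $\beta$ to the $(n,q)$ torus braid, by multiplying by positive generators. Each generator gives one saddle in a cobordism of satellites, and $2\tau$ changes by at most the number of saddles. The displayed formula shows that this bound is attained by the composite cobordism, and hence by both of its parts. Thus $2\tau(\beta(K))-1=n(2g-1)+e(\beta)$.
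\end{proof}

It is conjectured that a transverse knot with $\slk=2g_4-1$ is quasipositive. See \cite{BZ} for the case of slice knots, and \cite{IS} for the recent proof of the three-dimensional analogue for smooth link types. Suppose that $K$ bounds a twisted ribbon of genus $g\geq1$, that $\beta\notin\Q_g$, and that $\beta(K)$ is a knot. By Theorem~\ref{thm:twisted} and Proposition~\ref{prop:tau}, either $g_4(\beta(K))>\tau(\beta(K))$, in which case no transverse representative of this knot type is quasipositive, or $\beta(K)$ is a counterexample to the conjecture. We do not know whether the first alternative always holds.

\end{document}
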